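\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Reaping the Surplus of Dispersed Information\\ in Bayesian Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gradwohl, Hahn, Hoefer and Smorodinsky showed that a receiver can learn everything she needs by listening to only one of several competing senders, provided that every sender knows the state. We determine what she can obtain when the senders know different things. For every finite information structure, the answer is the value of the \emph{non-exclusive} information: the best experiment that the senders can still produce when any one of them is removed. She obtains this value in every equilibrium, for all sender preferences that leave some chance of alignment with her own, by hearing all senders but one, in sequence and in a prescribed format. No mechanism without transfers guarantees more, even if she commits to her action, knows the senders' preferences, and selects the equilibrium.
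\end{abstract}

\section{Introduction}

In Bayesian persuasion \citep{KG11}, a sender who can commit to a signal decides what a receiver will learn, and he uses this power to his own advantage. \citet{GHHS} found a simple way for the receiver to take the advantage back. She announces that she will listen to just one sender and lets the senders compete with their signals. If each sender has some chance of sharing her preferences, she takes her optimal action in every equilibrium.

That theorem is about senders who each know everything the receiver cares about. The usual reason for having several experts, however, is that they know different things. The receiver then faces a dilemma. If she hears one expert, she gives up the knowledge of the others. If she hears them all, they have nothing to compete for. The argument for full revelation also breaks down, because it rests on one sender copying the signal of another. How much of the informational surplus can she reap when information is dispersed?

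We answer this question for all finite information structures. Call an experiment \emph{non-exclusive} if, for every sender, the other senders can produce it without him. Let $V^*$ be the receiver's payoff from the best such experiment. Our main result is that $V^*$ is exactly what she can guarantee.
\begin{itemize}
\item \textbf{She can obtain $V^*$ (Theorem~\ref{thm:main}).} With $n$ senders, she holds $n-1$ hearings in sequence. Before each hearing, the senders not yet heard offer signals in a format that she has fixed in advance, and she takes the offer she likes best. In every equilibrium, pure or mixed, her payoff is $V^*$. The senders' preferences are arbitrary, except that each sender has a positive probability of being aligned with her. She makes no payments and does not commit to her action.
\item \textbf{She cannot guarantee more (Theorem~\ref{thm:converse}).} There are preferences of this kind under which no equilibrium of any mechanism without transfers gives her more than $V^*$, up to an arbitrarily small error.
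\end{itemize}

If all senders know the state, $V^*$ is the full-information payoff. If each knows some of a list of facts, the receiver gets the value of all facts known to at least two of them. If they have independent and identically distributed observations of the state, she gets the value of $n-1$ observations. In general, she reaps the entire surplus of the pooled information exactly when no single sender is pivotal for her decision (Proposition~\ref{prop:pivot}). The $n-1$ rounds are needed in the worst case, even if many senders can be heard in each round (Proposition~\ref{prop:rounds}).

Our last result shows when the format can be dropped. Suppose that the senders belong to fields whose members are statistically identical, and that the receiver's best response is always unique, as it is under quadratic loss. She can then simply repeat the game of \citeauthor{GHHS}, with unrestricted signals, leaving one member of each field unheard. Every equilibrium gives her the full value of the observations of those she hears (Theorem~\ref{thm:peers}). Thus one additional expert per field is worth at least as much as any mechanism.

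\subsection{Motivating Examples}

The first example shows why the hearings are held in sequence.

\begin{example}\label{ex:drug}
A regulator must approve or reject a drug. The drug has three attributes, each independently good or bad with probability $1/2$. Approval gives her $1$ if all three are good and $-2$ otherwise. Rejection gives her $0$. There are three experts, and each knows a different pair of attributes. Each expert shares her preferences with probability $\eps>0$ and otherwise wants the drug rejected.

No expert can change her decision alone: even given two good attributes, approval is worth $-1/2$. So hearing one expert is useless. If she hears all three at once, it is an equilibrium for all of them to say nothing.

Now let her hold two hearings. Before each, the experts not yet heard pledge to disclose what they know with some probability, which may depend on whether they share her preferences. She hears the expert with the highest overall probability, and she stops if he does not disclose. Once one expert has disclosed, either of the other two can supply the missing attribute, and competition drives their pledges to one. A disclosure at the first hearing therefore leads to the correct decision. This makes every expert as powerful at the first hearing as if he knew all three attributes, and competition drives the first pledges to one as well. By Proposition~\ref{prop:pivot}, the regulator decides correctly in every equilibrium, for every $\eps>0$.
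\end{example}

The second example shows why the receiver prescribes a format. She can gain by refusing useful advice.

\begin{example}\label{ex:projects}
A manager may adopt either or both of two projects, each independently good or bad with probability $1/2$. Project~1 yields $2$ if good and $-3$ if bad. Project~2 yields $1$ if good and $-2$ if bad. Expert~1 knows the quality of project~1, and expert~2 knows both qualities. Independently, each expert shares the manager's preferences with probability $0.1$. Otherwise he agrees with her about project~2 but loses $1$ whenever project~1 is adopted.

Suppose she hears one expert and allows all signals. Let expert~1 be silent. Let expert~2 reveal the quality of project~2, and endorse project~1 only when it is good and he shares her preferences. Expert~2 then always gets his favorite decision. Expert~1 gets $0.465$, whereas being heard would give him at most $0.1$, since project~2 would be rejected. So this is an equilibrium, and the manager's payoff is $0.6$.

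If she instead admits only pledges to disclose the quality of project~1, the two experts compete on equal terms. Every equilibrium then gives her $V^*=1$.
\end{example}

\subsection{Related Literature}

Our starting point is \citet{GHHS}. The deviation in which a sender copies a rival and adds information when he is aligned with the receiver is theirs, and our Lemma~\ref{lem:bertrand} is an abstract version of their theorem. They allow unrestricted signals and correlated sender preferences, but each of their senders observes the receiver's payoff-relevant state. What we add is the treatment of dispersed information: the value $V^*$, the protocol that attains it, and the proof that nothing guarantees more.

\citet{Collina25} obtain guarantees in all equilibria when the receiver's utility lies near the convex hull of the senders' utilities. Their senders have the same information. \citet{Collina26} allow different information and many receivers, each of whom selects one sender. Their guarantee is the value of the information \emph{common} to the competing senders. In our model the information common to all senders is worth $V_1$, the first term of a sequence $V_1\le\dots\le V_{n-1}=V^*$ defined below. In Example~\ref{ex:drug}, $V_1$ is the no-information payoff and $V^*$ is the full-information payoff.

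When all senders are heard, \citet{GK17a,GK17b} show that competition does not reduce information if each sender can add whatever the others could have revealed. \citet{LN18,LN21} examine the limits of this conclusion and study sequential moves, and \citet{RC20} study zero-sum senders. Senders with separate information appear in \citet{AK20} and \citet{TGG26}, where each wants his own alternative to be selected. In the latter paper, the receiver commits to an action policy under which full revelation is an equilibrium. They also appear in \citet{Knoepfle}, where they want the receiver's attention. These papers concern particular sender objectives, while our guarantee holds for arbitrary biases and in all equilibria.

The term non-exclusive information comes from \citet{PS86}, who use it for the assumption that any $n-1$ agents together know what the remaining one knows. \citet{GMP09} elicit the opinions of experts who are individually almost redundant, in a truthful equilibrium of a mechanism to which the receiver commits. We make no such assumption. Instead we identify the part of an arbitrary information structure that can be extracted. The use of stages to remove unwanted equilibria goes back to \citet{MR88}.

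Several of our tools are borrowed. Optimizing over the common garblings of several experiments, in the order of \citet{Blackwell}, is how \citet{Kolchinsky} defines redundant information. Lemma~\ref{lem:split} is linear programming duality, and resembles the decomposition of decision problems in \citet{OIL21}. Lemma~\ref{lem:seal} is a private simultaneous messages scheme \citep{FKN94}, in the variant in which the set of speakers is not known in advance \citep{BIK17}. Finally, Theorem~\ref{thm:peers} is a counterpart for persuasion of the auction theorem of \citet{BK96} and of its version with duplicated bidders \citep{HR09}.

\section{Model}\label{sec:model}

There is a receiver $R$ and a set $N=\{1,\dots,n\}$ of $n\ge2$ senders. The state is $\omega\in\Omega$, and sender $i$ has an \emph{observation} $s_i\in S_i$. These sets are finite. The joint law $\mu$ of $(\omega,s_1,\dots,s_n)$ is arbitrary and commonly known, and every state has positive probability. The state lists everything that any player cares about, and it may include the observations. We write $s_T=(s_i)_{i\in T}$ and $s_{-i}=s_{N\setminus\{i\}}$.

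The receiver takes an action $a$ from a finite set $A$ and gets $u_R(a,\omega)$. Sender $i$ gets $u_i(a,\omega,\theta_i)$, where his \emph{taste} $\theta_i$ has a full-support law $\nu_i$ on a finite set $\Theta_i$. Tastes are independent of each other and of $(\omega,s)$. We call $(\Theta_i,\nu_i,u_i)_{i\in N}$ the senders' \emph{preferences}.

\begin{assumption}\label{as:aligned}
Every sender $i$ has an \emph{aligned} taste $\theta_i^R$, for which $u_i(\cdot,\cdot,\theta_i^R)=u_R$. We write $\eps_i=\nu_i(\theta_i^R)>0$.
\end{assumption}

This is our version of the main assumption of \citet{GHHS}. Any preferences can be made to satisfy it by an arbitrarily small perturbation. Appendix~\ref{app:tastes} proves Theorem~\ref{thm:main} under a weaker assumption that also allows correlated tastes.

\paragraph{Protocols.}
The senders may share a \emph{key} $\xi$. This is a finite random variable, independent of $(\omega,s,\theta)$, that the receiver does not see. Common randomization of this kind is part of the signal model of \citet{GK17b}. A \emph{signal} of sender $i$ maps $(s_i,\theta_i,\xi)$ to a distribution over messages, and uses finitely many messages from a fixed countable set. The \emph{silent} signal always sends a blank message.

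A \emph{protocol} consists of a key, a number $k$ of rounds, and, for each history, a set of invited senders and a \emph{format} for each of them. Only senders who have not been heard can be invited. A format is a set of signals that includes the silent one. Each round proceeds as follows.
\begin{enumerate}
\item The invited senders simultaneously offer signals from their formats. They may randomize, and the realized offers are public.
\item The receiver chooses one offer.
\item The chosen sender learns his observation, his taste and the key. His signal produces a public message.
\end{enumerate}
After round $k$ the receiver acts. The game of \citet{GHHS} has one round, no key and no restriction on signals.

Nobody has private information when he or she moves. So at every history $h$ all players hold the same Bayesian belief $P_h$ about $(\omega,s,\theta,\xi)$. Fix a function $b:\Delta(\Omega)\to A$ that selects an optimal action for the receiver at each belief.

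\begin{definition}
An \emph{equilibrium} is a profile of behavior strategies in which every player's continuation strategy is optimal at every history. The receiver chooses uniformly among the offers that are best for her, and she takes the action that $b$ assigns to her final belief.
\end{definition}

\paragraph{Outcomes.}
An \emph{outcome} $x$ is a joint law of $(\omega,a)$. For $u:A\times\Omega\to\R$, let $u\cdot x$ be the expectation of $u$ under $x$. For $T\subseteq N$, let $K_T$ be the set of outcomes that result from drawing $a$ from $\kappa(s_T)$, for some rule $\kappa:\prod_{i\in T}S_i\to\Delta(A)$. This set is a polytope. We write $K_{-i}=K_{N\setminus\{i\}}$ and $V(T)=\max_{x\in K_T}u_R\cdot x$.

\begin{definition}
For $0\le k\le n$, let
\[
V_k=\max\Big\{u_R\cdot x:\ x\in K_T\text{ for every }T\subseteq N\text{ with }|T|=k\Big\}.
\]
The \emph{value of the non-exclusive information} is
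\[
V^*=V_{n-1}=\max\Big\{u_R\cdot x:\ x\in\bigcap_{i\in N}K_{-i}\Big\}.
\]
\end{definition}

We have $V_0\le V_1\le\dots\le V_n$, where $V_0$ is the payoff from no information and $V_n=V(N)$ is the payoff from pooling all observations. If the law of $(\omega,s)$ is invariant under permutations of the observations, all the sets $K_{-i}$ coincide and $V^*$ is the value of $n-1$ observations.

For another illustration, let $\omega$ be a vector of facts with full support on a product set, and let each sender observe some of them. An outcome is in $K_{-i}$ exactly when the law of $a$ given $\omega$ depends only on facts observed by someone other than $i$. Hence $V^*$ is the value of the facts observed by at least two senders. This can be far below $\min_iV(N\setminus\{i\})$.

\section{The Value of Non-Exclusive Information}\label{sec:main}

Our main result has two halves. The first is a guarantee.

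\begin{theorem}\label{thm:main}
Fix $\mu$, $u_R$ and $1\le k\le n-1$. There is a protocol with $k$ rounds such that, for all preferences satisfying Assumption~\ref{as:aligned}, an equilibrium exists and every equilibrium gives the receiver exactly $V_k$. In particular, $n-1$ rounds give her $V^*$.
\end{theorem}

The second half applies to a much larger class of institutions. A \emph{mechanism} gives each sender a set of strategies, which we take to include any mixed ones. To each strategy profile it assigns a map from $(s,\theta)$ to $\Delta(A)$, from which the action is drawn. We require only that participation be voluntary: each sender $i$ has a strategy under which, whatever the others play, this map does not depend on $(s_i,\theta_i)$. The receiver's behavior is part of the mechanism, so she has full commitment power. Any protocol, together with a strategy of the receiver, is a mechanism. So are procedures with mediators, repeated hearings or cheap talk.

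\begin{theorem}\label{thm:converse}
Fix $\mu$, $u_R$ and $\delta>0$. There are preferences satisfying Assumption~\ref{as:aligned}, with two tastes per sender, under which every Nash equilibrium of every mechanism gives the receiver at most $V^*+\delta$.
\end{theorem}

The preferences in Theorem~\ref{thm:converse} are chosen before the mechanism. So the receiver's worst case does not improve if she learns the preferences, commits to her action, and picks the equilibrium.

The proof of Theorem~\ref{thm:main} has to restore the ability of senders to copy each other. We fix an outcome that any $k$ senders can produce, and we arrange their reports so that any $k$ reports convey this outcome and nothing else, while fewer reports convey nothing. A sender offers to deliver his report with a probability that may depend on his taste. In the last round, every remaining sender can complete the set of reports, and the result does not depend on who does so. Competition then forces delivery. It follows that in the previous round every remaining sender can bring about the same result by delivering his own report, however little he knows. The argument repeats back to the first round.

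\subsection{Preliminary Lemmas}

The first lemma isolates the competitive force. We state it abstractly because the payoffs to which we apply it are continuation values.

\begin{lemma}\label{lem:bertrand}
Let $m\ge2$ senders simultaneously choose offers, sender $i$ from a measurable set $\Pi_i$, where the sets are disjoint. An offer $\pi$ has a \emph{loss} $\ell(\pi)\ge0$ and, if chosen, gives each sender $i$ a payoff $v_i(\pi)$. These functions are bounded and measurable. An offer with the smallest loss is chosen, with ties broken uniformly. Suppose that, for some $\gamma\in(0,1]$:
\begin{enumerate}
\item[(i)] for all $i\ne j$ and $\pi\in\Pi_j$ there is $\pi'\in\Pi_i$ with
\[
\ell(\pi')\le(1-\gamma)\ell(\pi)\qquad\text{and}\qquad v_i(\pi')\ge v_i(\pi)+\gamma\ell(\pi);
\]
\item[(ii)] for all $i$ and $\pi\in\Pi_i$ with $\ell(\pi)>0$ there is a sequence $\pi^t\in\Pi_i$ with $\ell(\pi^t)<\ell(\pi)$, $\ell(\pi^t)\to\ell(\pi)$ and $v_i(\pi^t)\to v_i(\pi)$.
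\end{enumerate}
Then in every mixed Nash equilibrium the chosen offer has zero loss almost surely.
\end{lemma}

\begin{proof}
Fix an equilibrium, and let $L_i$ be the essential supremum of the loss of sender $i$'s offer. Suppose the conclusion fails. Then $L_i>0$ for every $i$.

Let $Z_i$ be drawn uniformly from the lowest-loss offers of $i$'s rivals. For $\pi\in\Pi_i$, let $\chi(\pi)$ be the probability that $\pi$ is chosen, given the rivals' offers. Given those offers and given that $\pi$ is not chosen, the chosen offer is distributed as $Z_i$. So $i$'s payoff from $\pi$ is $E[v_i(Z_i)]+G_i(\pi)$, where
\[
G_i(\pi)=E\big[\chi(\pi)\,\big(v_i(\pi)-v_i(Z_i)\big)\big].
\]
Let $g_i=\sup_{\pi\in\Pi_i}G_i(\pi)$. Almost every equilibrium offer of $i$ attains $g_i$.

\emph{Step 1: $g_i>0$ for every $i$.} Let $L=\min_{j\neq i}L_j>0$, which is the essential supremum of $\ell(Z_i)$. Let $M$ be the essential supremum of $v_i(Z_i)+\gamma\ell(Z_i)$. For $\eta>0$, pick an offer $\pi$ of some rival with $\ell(\pi)\le L$ and $v_i(\pi)+\gamma\ell(\pi)>M-\eta$. Take $\pi'$ from (i). Almost surely $v_i(\pi')-v_i(Z_i)\ge\gamma\ell(Z_i)-\eta$. Moreover, $\pi'$ is chosen whenever $\ell(Z_i)>(1-\gamma)L$. Therefore
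\[
G_i(\pi')\ge\gamma\,E\big[\ell(Z_i)\,\one\{\ell(Z_i)>(1-\gamma)L\}\big]-\eta .
\]
The expectation is positive and does not depend on $\eta$, so $g_i>0$.

\emph{Step 2: all the $L_i$ equal a common $L$, and every sender offers loss $L$ with positive probability.} Let $C$ bound all the $|v_i|$. An offer $\pi$ with $G_i(\pi)=g_i$ is chosen with probability at least $g_i/2C$, so $P(\ell(Z_i)\ge\ell(\pi))\ge g_i/2C$. There are such offers with loss arbitrarily close to $L_i$. Hence $P(\ell(Z_i)\ge L_i)\ge g_i/2C>0$. This says that every $j\ne i$ offers a loss of at least $L_i$ with positive probability. Since $i$ is arbitrary and $m\ge2$, the claim follows.

\emph{Step 3: a profitable deviation.} By Step~2, sender $i$ has an offer $\pi$ with $\ell(\pi)=L$ and $G_i(\pi)=g_i$. Let $B$ be the event that all his rivals offer loss $L$. Almost surely $\chi(\pi)=\one_B/m$. For the sequence in (ii), almost surely $\chi(\pi^t)\to\one_B$. By dominated convergence,
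\[
G_i(\pi^t)\to E\big[\one_B\,(v_i(\pi)-v_i(Z_i))\big]=m\,g_i>g_i,
\]
which contradicts the definition of $g_i$.
\end{proof}

Each round of our protocol will reduce to the following \emph{pledge game}. There are $m\ge2$ senders and two outcomes $y^0,y^1$ with $\Delta=u_R\cdot(y^1-y^0)>0$. Sender $i$ offers a \emph{pledge} $q:\Theta_i\to[0,1]$. If the pledge $q$ of sender $j$ is chosen then, given $\theta$, the outcome is $y^1$ with probability $q(\theta_j)$ and $y^0$ otherwise. The receiver chooses uniformly among the pledges that are best for her, which are those with the largest mean $E[q(\theta_j)]$.

\begin{lemma}\label{lem:pledge}
In every Nash equilibrium of the pledge game, the chosen pledge is almost surely $q\equiv1$. The profile in which every sender offers $q\equiv1$ is an equilibrium.
\end{lemma}

\begin{proof}
Let $d_i(\theta_i)=u_i(\cdot,\cdot,\theta_i)\cdot(y^1-y^0)$, so that $d_i(\theta_i^R)=\Delta$. A pledge $q$ of sender $j$ with mean $p$ costs the receiver $\ell(q)=(1-p)\Delta$ relative to $y^1$. Up to a constant, it gives sender $i$ the payoff $v_i(q)=E[q(\theta_j)d_i(\theta_i)]$. For $i\ne j$ this equals $p\,E[d_i(\theta_i)]$. Let $i$ reply with the pledge $q'$ that equals $1$ at $\theta_i^R$ and $p$ at every other taste. Then
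\[
\ell(q')=(1-\eps_i)\ell(q),\qquad v_i(q')-v_i(q)=\eps_i(1-p)\Delta=\eps_i\ell(q).
\]
So condition (i) of Lemma~\ref{lem:bertrand} holds with $\gamma=\min_i\eps_i$. Condition (ii) holds with $q^t=(1-1/t)q+1/t$. A pledge with zero loss is $q\equiv1$, which proves the first statement. For the second, if the others offer $q\equiv1$, the outcome is $y^1$ whatever sender $i$ offers.
\end{proof}

Next we construct the reports. Their effect is that of a clerk who collects observations, says nothing until he has $k$ of them, and then passes on only a recommendation. The key lets the senders achieve this without a clerk.

\begin{lemma}\label{lem:seal}
Let $k\ge1$, and let $x\in K_U$ for every $U\subseteq N$ with $|U|=k$. There are a key $\xi$, \emph{reports} $\rho_i=\rho_i(s_i,\xi)$, and random actions $\alpha_U=\alpha_U(s_U,\xi)$ for $|U|=k$, such that:
\begin{enumerate}
\item[(a)] $(\omega,\alpha_U)$ has law $x$ for every $U$;
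\item[(b)] if $|T|<k$, then $\rho_T=(\rho_i)_{i\in T}$ is independent of $(\omega,(\alpha_U)_U)$;
\item[(c)] if $|T|=k$, then $\alpha_T$ is a function of $\rho_T$, and $\rho_T$ is independent of $\omega$ given $\alpha_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $A$ and each $S_i$ with cyclic groups, and let $S_U=\prod_{i\in U}S_i$. Let $\kappa_U$ be a rule that produces $x$ from $s_U$. The key consists of the following objects, drawn independently for each $U$ of size $k$:
\begin{itemize}
\item a \emph{table} $F^U:S_U\to A$ with independent entries $F^U(z)\sim\kappa_U(z)$;
\item an independent uniform \emph{shift} $r^U\in S_U$;
\item independently for each $z\in S_U$, \emph{shares} $(e_i^U(z))_{i\in U}\in A^U$ that are uniform subject to $\sum_{i\in U}e_i^U(z)=F^U(z-r^U)$.
\end{itemize}
Put $\alpha_U=F^U(s_U)$, which gives (a). Call $z^U=s_U+r^U$ the \emph{address} of $U$. For each $U\ni i$, the report $\rho_i$ lists the coordinate $z^U_i=s_i+r^U_i$ and the shares $e_i^U(z)$ for all $z$ with $z_i=z_i^U$.

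Condition on $\omega$, $s$ and all the tables. The shifts and shares of different sets $U$ remain independent, and each address is uniform. Given also the address, the shares of different entries $z$ are independent, and any $k-1$ or fewer shares of one entry are independent and uniform. The reports $\rho_T$ contain all $k$ shares of entry $z$ of $U$ exactly when $U\subseteq T$ and $z=z^U$.

For $U\not\subseteq T$, the part of $\rho_T$ that concerns $U$ therefore consists of uniform coordinates and independent uniform shares. Its law does not depend on $\omega$, $s$ or the tables. This proves (b). If $|T|=k$, the only other part concerns $U=T$. It consists of a uniform address, independent uniform shares of other entries, and $k$ shares at the address that are uniform subject to having sum $F^T(s_T)=\alpha_T$. So $\rho_T$ determines $\alpha_T$, and its conditional law depends only on $\alpha_T$. This proves (c).
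\end{proof}

The last lemma supplies the preferences for Theorem~\ref{thm:converse}. It splits the receiver's objective into $n$ parts, one for each sender to oppose.

\begin{lemma}\label{lem:split}
There are functions $c_1,\dots,c_n:A\times\Omega\to\R$ with
\[
\sum_{i}c_i=u_R\qquad\text{and}\qquad\sum_i\max_{y\in K_{-i}}c_i\cdot y=V^*.
\]
\end{lemma}

\begin{proof}
Write each polytope as $K_{-i}=\{x:B_ix\le w_i\}$. Their intersection is bounded and contains $K_\emptyset$. By linear programming duality there are vectors $\lambda_i\ge0$ with $\sum_iB_i^{\top}\lambda_i=u_R$ and $\sum_i\lambda_i^{\top}w_i=V^*$. Put $c_i=B_i^{\top}\lambda_i$. Every $y\in K_{-i}$ satisfies $c_i\cdot y\le\lambda_i^{\top}w_i$, so the sum of the maxima is at most $V^*$. Evaluating each term at an outcome that attains $V^*$ gives the reverse inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

If $V_k=V_0$, admit only silent signals. Suppose from now on that $V_k>V_0$. Let $x^*$ attain $V_k$, and apply Lemma~\ref{lem:seal} to $x^*$.

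\paragraph{The protocol.} There are $k$ rounds, and every sender not yet heard is invited. The format of sender $i$ consists of the signals that send $\rho_i$ with probability $q(\theta_i)$ and a blank otherwise, for some $q:\Theta_i\to[0,1]$. In words, delivery may depend on his taste in any way, but not on his observation or the key. This description does not involve the senders' utilities.

\paragraph{Two outcomes.} Let $a_0$ be the action that $b$ assigns to the prior, and let $y^0$ be the law of $(\omega,a_0)$. Thus $u_R\cdot y^0=V_0$. For $(\omega,\alpha)\sim x^*$, let $\beta(\alpha)$ be the action that $b$ assigns to the law of $\omega$ given $\alpha$, and let $y^1$ be the law of $(\omega,\beta(\alpha))$. Then $u_R\cdot y^1\ge u_R\cdot x^*$. Also $y^1\in K_U$ whenever $|U|=k$, since $\beta$ can be applied to the output of any rule that produces $x^*$. Hence $u_R\cdot y^1=V_k$.

\paragraph{Beliefs.} Consider any history $h$, and let $T$ be the set of senders who have delivered reports. Given the offers, the likelihood of the messages is a product of two factors. One depends only on the tastes of the senders already heard. The other is the indicator that $\rho_T$ has its observed value. So under $P_h$, the vector $\theta$ is independent of $(\omega,s,\xi)$, the tastes of the unheard senders have their prior joint law, and $(\omega,s,\xi)$ has its prior law conditioned on $\rho_T$. Lemma~\ref{lem:seal} now gives two facts.
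\begin{itemize}
\item If $|T|<k$, then $(\omega,(\alpha_U)_U)$ has its prior law under $P_h$. In particular, once a blank has been sent, the receiver ends up taking $a_0$ whatever happens later.
\item If $|T|=k$, the receiver takes the action $\beta(\alpha_T)$.
\end{itemize}

\paragraph{Induction.} Call a history \emph{live} if it starts a round and no blank has been sent. We claim that in every equilibrium, at every live history $h$, the law of $(\omega,a)$ given $h$ and $\theta$ is $y^1$.

Assume the claim for all live histories in later rounds. Suppose the receiver chooses the offer $q$ of sender $j$ at $h$. Given $\theta$, the report is delivered with probability $q(\theta_j)$, independently of $(\omega,s,\xi)$. If it is not delivered, the outcome is $y^0$. If it is delivered and this is the last round, the action is $\beta(\alpha_{T\cup\{j\}})$. Since $(\omega,\alpha_{T\cup\{j\}})$ has law $x^*$ under $P_h$, the outcome is $y^1$. If it is delivered in an earlier round, the next history is live, and the outcome is $y^1$ by the induction hypothesis.

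These statements hold for all offers, on or off the equilibrium path. So the round at $h$ is the pledge game for $y^0$ and $y^1$, played by $n-|T|\ge n-k+1\ge2$ senders, and the equilibrium offers at $h$ form a Nash equilibrium of that game. By Lemma~\ref{lem:pledge}, the chosen offer is almost surely $q\equiv1$. This proves the claim. At the initial history, it says that the receiver's payoff is $u_R\cdot y^1=V_k$.

\paragraph{Existence.} Let every invited sender offer $q\equiv1$ at every history, and let the receiver choose optimally. By Lemma~\ref{lem:pledge} and the same induction, no one-round deviation is profitable at a live history. After a blank, all offers lead to the same action. The horizon is finite, so this profile is an equilibrium. \qed

\subsection{Proof of Theorem~\ref{thm:converse}}

Take $c_1,\dots,c_n$ from Lemma~\ref{lem:split}, and let $C$ bound $|u_R|$ and all the $|c_i|$. Let sender $i$ have utility $u_R$ with probability $\eps\in(0,1)$ and utility $-c_i$ otherwise. Assumption~\ref{as:aligned} holds. Under any strategy profile with outcome $x$, his expected payoff is within $2\eps C$ of $-c_i\cdot x$.

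Fix a mechanism and a Nash equilibrium with outcome $x$. Suppose sender $i$ switches to the strategy under which the action does not depend on $(s_i,\theta_i)$. Averaging over $\theta_{-i}$, which is independent of $(\omega,s)$, shows that the resulting outcome lies in $K_{-i}$. This deviation is not profitable, so
\[
c_i\cdot x\le\max_{y\in K_{-i}}c_i\cdot y+4\eps C .
\]
Summing over $i$ gives $u_R\cdot x\le V^*+4n\eps C$. It remains to choose $\eps$ with $4n\eps C\le\delta$. \qed

\section{Full Aggregation}\label{sec:full}

We now ask when the receiver reaps the entire surplus, and how many rounds this takes. In the case of full aggregation, the senders can disclose their observations openly.

\begin{proposition}\label{prop:pivot}
Suppose that for every $s$ of positive probability the receiver has a unique optimal action $a^*(s)$. Then $V^*=V(N)$ if and only if no sender is pivotal, that is, for every $i$ the action $a^*(s)$ is a function of $s_{-i}$ on the support of $s$.

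In that case, consider the protocol with $n-1$ rounds and no key in which every unheard sender offers to send $s_i$ with some probability $q(\theta_i)$ and a blank otherwise, and only silence is admitted after a blank. Under Assumption~\ref{as:aligned} it has an equilibrium, and in every equilibrium $a=a^*(s)$ almost surely.
\end{proposition}

\begin{proof}
If no sender is pivotal, the law of $(\omega,a^*(s))$ lies in every $K_{-i}$, so $V^*=V(N)$. Conversely, if $V^*=V(N)$, then for each $i$ some rule based on $s_{-i}$ attains $V(N)$. By uniqueness this rule selects $a^*(s)$ with probability one.

For the protocol, we show by backward induction that $a=a^*(s)$ almost surely following any history $h$ without a blank. At such a history, with $T$ the set of senders heard, $(\omega,s)$ has law $\mu(\cdot\mid s_T)$ and is independent of $\theta$. The tastes of the unheard senders have their prior law. If $|T|=n-1$, then $a^*(s)$ is determined by $s_T$ and is the receiver's unique optimal action.

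If $|T|<n-1$, a blank leads to the action $a_h$ that $b$ assigns to the current belief, and a disclosure leads to $a^*(s)$ by induction. Let $y^0$ and $y^1$ be the laws of $(\omega,a_h)$ and $(\omega,a^*(s))$ under $P_h$. If $u_R\cdot y^0=u_R\cdot y^1$, uniqueness gives $a_h=a^*(s)$ almost surely, and there is nothing to prove. Otherwise the round is a pledge game, and Lemma~\ref{lem:pledge} shows that disclosure is certain. As in Theorem~\ref{thm:main}, offering $q\equiv1$ until a blank occurs is an equilibrium.
\end{proof}

With noisy observations, some sender is usually pivotal with small probability. The receiver still loses little, however the senders differ and however their observations are correlated.

\begin{proposition}\label{prop:approx}
Let $u_R$ take values in $[0,1]$. Suppose that for every $i$ there is an estimator of $\omega$ based on $s_{-i}$ whose error probability is at most $\eta$ in every state. Then
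\[
V^*\ge E\big[\max_au_R(a,\omega)\big]-2|\Omega|\eta .
\]
\end{proposition}

\begin{proof}
Put $\lambda=2|\Omega|\eta$. We may assume $|\Omega|\ge2$ and $\lambda<1$, so $\eta<1/4$. Fix $i$, and let $Q$ be the stochastic matrix whose row $\omega$ is the law of the estimate in state $\omega$. The rows of $I-Q$ sum to zero and have $\ell_1$-norm at most $2\eta$. So $Q$ is invertible, and the rows of $Q^{-1}-I=\sum_{t\ge1}(I-Q)^t$ sum to zero and have $\ell_1$-norm at most $2\eta/(1-2\eta)$. Every entry of $Q^{-1}$ is therefore at least $-\eta/(1-2\eta)\ge-2\eta$.

Let $J$ be the matrix with all entries $1/|\Omega|$. Then $G=(1-\lambda)Q^{-1}+\lambda J$ is a stochastic matrix, and $QG=(1-\lambda)I+\lambda J$. Garbling the estimate by $G$ thus gives a new estimate that is correct with probability at least $1-\lambda$ and whose joint law with $\omega$ does not depend on $i$. Acting as if it were correct yields an outcome that lies in every $K_{-i}$ and loses at most $\lambda$.
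\end{proof}

For example, let the observations be independent given the state, and suppose $\sum_{s_i}\sqrt{\mu(s_i\mid\omega)\mu(s_i\mid\omega')}\le\phi<1$ for all $i$ and $\omega\ne\omega'$. Maximum likelihood has error at most $|\Omega|\phi^{n-1}$. So in every equilibrium of the protocol of Theorem~\ref{thm:main} with $k=n-1$, the receiver is within $2|\Omega|^2\phi^{n-1}$ of her full-information payoff.

Could she save time by hearing several senders at once? Define a \emph{protocol with joint hearings} as in Section~\ref{sec:model}, except that in each round the receiver hears a set of offers selected by an arbitrary rule announced in advance. Senders may be heard repeatedly, and their offers depend only on the public history. The receiver still takes the action that $b$ assigns to her final belief.

\begin{proposition}\label{prop:rounds}
For every $2\le k\le n-1$ there are $\mu$ and $u_R$ with $V_k=V(N)>V_0$ and the following property. For any preferences, if a protocol with joint hearings has fewer than $k$ rounds and has an equilibrium, then it has an equilibrium that gives the receiver $V_0$.
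\end{proposition}

\begin{proof}
We use the secret sharing scheme of \citet{Shamir}. Let $p>n$ be prime, and let $f$ be a uniformly random polynomial of degree less than $k$ over $\mathbb F_p$. Put $\omega=f(0)$, $s_i=f(i)$ and $u_R(a,\omega)=\one\{a=\omega\}$. Any $k$ observations determine $\omega$, while any $k-1$ are jointly independent of it. So $V_k=V(N)=1$ and $V_0=1/p$.

Call a history \emph{quiet} if in each past round at most one sender made a non-silent offer. At the end of a quiet history, the likelihood of the messages depends only on the key, the tastes, and at most $k-1$ observations. So the receiver's belief about $\omega$ is the prior.

Take any equilibrium, and modify it so that all senders are silent at quiet histories. Every continuation of a history that is not quiet is also not quiet, so incentives there are unchanged. From a quiet history, play remains quiet under any deviation by one sender, and the receiver's action stays the same. The modified profile is thus an equilibrium, and it gives her $V_0$.
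\end{proof}

\section{Unrestricted Signals}\label{sec:peers}

Example~\ref{ex:projects} shows that the receiver cannot in general do without a format. She can when every sender has a peer. Suppose $N$ is partitioned into \emph{fields}, and the law of $(\omega,s)$ is invariant under permutations of the observations within each field. Members of a field may, for instance, have the same data, or run independent copies of the same study. Their preferences may differ, and the relation between fields is arbitrary.

An \emph{agenda} assigns a field to each round, so that each field $f$ gets a number $k_f$ of rounds that is smaller than its size. In each round, the unheard members of the assigned field are invited and may offer any signal. There is no key. In this section we replace the finiteness of $A$ by the following condition.

\begin{assumption}\label{as:unique}
The set $A$ is a compact metric space, all utilities are continuous in $a$, and the receiver has a unique optimal action at every belief.
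\end{assumption}

This holds whenever $A$ is a compact convex subset of $\R^d$ and the utilities are continuous, with $u_R$ strictly concave in $a$. It makes $b$ continuous, so all payoffs below are measurable functions of the offers.

\begin{theorem}\label{thm:peers}
Under Assumptions~\ref{as:aligned} and~\ref{as:unique}, the protocol defined by any agenda has an equilibrium. Every equilibrium gives the receiver exactly $V(T)$, where $T$ is any set with $k_f$ members from each field $f$.
\end{theorem}

No mechanism for the senders in $T$ alone can give the receiver more than $V(T)$. She therefore does at least as well by recruiting one more expert in each field and allowing free competition. With a single field, the agenda with $n-1$ rounds also has the best guarantee among all mechanisms for the $n$ senders, because the proof of Theorem~\ref{thm:converse} applies with $c_1=u_R$ and $c_i=0$ for $i>1$.

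\begin{proof}[Proof of Theorem~\ref{thm:peers}]
Let $h$ be a history at the start of a round or at the end of the game. If $H$ is the set of senders heard, with signals $\pi_l$ and messages $m_l$, then
\[
P_h(\omega,s,\theta)\ \propto\ \mu(\omega,s)\prod_{i\in N}\nu_i(\theta_i)\prod_{l\in H}\pi_l(m_l\mid s_l,\theta_l).
\]
So the taste of each unheard sender has its prior law and is independent of all the other variables. Moreover, $P_h$ is invariant under permuting the observations of unheard senders within a field.

For a random variable $X$, let $b_h(X)$ be the receiver's optimal action given $h$ and $X$. A \emph{completion} of $h$ is a set of unheard senders with as many members from each field as that field has rounds left. Let $Y_h$ be the law of $(\omega,\theta,b_h(s_T))$ under $P_h$, for a completion $T$. By invariance, it is the same for all completions. We claim that in every equilibrium the law of $(\omega,\theta,a)$ given $h$ is $Y_h$. At the initial history this gives the payoff in the theorem. At the end of the game the claim is immediate. Assume it holds after the current round, in which at least two senders are invited.

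\emph{Losses.} Suppose the offer $\pi$ of sender $j$ is chosen, and let $m$ be its message. Let $T$ be a completion of $h$ that contains $j$, and put $T'=T\setminus\{j\}$. By induction, $(\omega,\theta,a)$ has the law of $(\omega,\theta,a^\pi)$, where $a^\pi=b_h(m,s_{T'})$. Put $a^\circ=b_h(s_T)$, and define, with expectations under $P_h$,
\[
\ell(\pi)=E\big[u_R(a^\circ,\omega)-u_R(a^\pi,\omega)\big],\qquad v_i(\pi)=E\big[u_i(a^\pi,\omega,\theta_i)\big].
\]
The term $E[u_R(a^\circ,\omega)]$ is the same for all invited senders, so the receiver chooses an offer with the smallest loss. Since $\theta_j$ is independent of $(\omega,s)$, the message $m$ is independent of $\omega$ given $s_T$. Hence $a^\circ$ is the unique optimal action given $(m,s_T)$. It follows that $\ell(\pi)\ge0$, and that $\ell(\pi)=0$ only if $a^\pi=a^\circ$ almost surely. Every offer with zero loss therefore induces the law $Y_h$. It remains to verify the conditions of Lemma~\ref{lem:bertrand}.

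\emph{Condition (i).} Let $i\ne j$ be invited, so that $i$ and $j$ are in the same field. Define
\[
\bar\pi(\cdot\mid z)=\sum_{\theta_j}\nu_j(\theta_j)\,\pi(\cdot\mid z,\theta_j).
\]
Let $\pi'$ be the signal of sender $i$ that reveals $s_i$ if his taste is aligned, and otherwise sends $m'\sim\bar\pi(\cdot\mid s_i)$. The two cases use disjoint sets of messages. Let $T''$ be obtained from $T'$ by exchanging the names $i$ and $j$. By invariance, $(\omega,m',s_{T''})$ has the law of $(\omega,m,s_{T'})$, and $(\omega,s_i,s_{T''})$ has the law of $(\omega,s_j,s_{T'})$. All of these vectors are independent of $\theta_i$.

Under $\pi'$, then, the outcome given $\theta_i=\theta_i^R$ is the law of $(\omega,a^\circ)$, and the outcome given any other taste is the law of $(\omega,a^\pi)$. Under $\pi$, it is the law of $(\omega,a^\pi)$ for every taste of sender $i$. Thus
\[
\ell(\pi')=(1-\eps_i)\ell(\pi),\qquad v_i(\pi')=v_i(\pi)+\eps_i\ell(\pi),
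\]
and (i) holds with $\gamma=\min_i\eps_i$.

\emph{Condition (ii).} Let $\pi^t$ reveal $s_j$ with probability $1/t$, using new messages, and follow $\pi$ otherwise. Then $\ell(\pi^t)=(1-1/t)\ell(\pi)$ and $v_j(\pi^t)\to v_j(\pi)$.

By Lemma~\ref{lem:bertrand}, the chosen offer has zero loss almost surely, which proves the claim. For existence, let every invited sender offer to reveal his observation at every history. After a one-round deviation by one sender, an offer with zero loss is still available. The law of $(\omega,\theta,a)$ therefore remains $Y_h$, and the deviation gains nothing.
\end{proof}

\section{Discussion and Summary}

Competition can extract exactly the information that no sender monopolizes. A sender can always withhold what he alone can supply, and for suitable preferences these threats together hold the receiver to $V^*$. Everything else she can obtain by keeping one sender in reserve. No individual needs to be able to replace a rival. It is enough that the other senders can do so jointly, because the later hearings let each sender count on their cooperation.

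The result has limits. It is a worst-case statement, and for particular preferences the receiver may obtain more than $V^*$. As in \citet{GHHS}, senders commit before they learn their tastes, and the receiver can commit to limit what she hears. Theorem~\ref{thm:main} uses a key shared by the senders. Proposition~\ref{prop:pivot} and Theorem~\ref{thm:peers} do not, but we have not determined the best guarantee without a key in general. Nor do we know whether Theorem~\ref{thm:peers} holds without unique best responses. For finite action sets, Theorem~\ref{thm:main} gives at least the same payoff by using a format.

\appendix
\section{Weaker Assumptions on Tastes}\label{app:tastes}

Theorem~\ref{thm:main} needs neither exact alignment nor independence across senders. Suppose $V_k>V_0$, and let $y^0$ and $y^1$ be the outcomes in its proof. Call a taste \emph{favorable} if
\[
d_i(\theta_i)=u_i(\cdot,\cdot,\theta_i)\cdot(y^1-y^0)>0,
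\]
that is, if it would rather have the receiver see the target experiment than see nothing.

\begin{proposition}
Let $\theta$ be independent of $(\omega,s)$, with an arbitrary joint law. Suppose that, for some $\eps>0$, every sender $i$ has a favorable taste with probability at least $\eps$ given any $\theta_{-i}$ of positive probability. Then the protocol of Theorem~\ref{thm:main} has an equilibrium, and every equilibrium gives the receiver $V_k$.
\end{proposition}

\begin{proof}
The likelihood of a history $h$ factors as before. So under $P_h$, the vector $\theta$ is still independent of $(\omega,s,\xi)$. For an unheard sender $i$, the law of $\theta_i$ given $\theta_{-i}$ is unchanged. The only step that needs a new argument is condition (i) in the proof of Lemma~\ref{lem:pledge}. All expectations below are under $P_h$.

Let $\Delta=V_k-V_0$, and let $d>0$ be the smallest value of $d_i(\theta_i)$ over all senders and favorable tastes. A pledge $q$ of sender $j$ has loss $\ell(q)=\Delta\,E[1-q(\theta_j)]$. Let sender $i\neq j$ reply with the pledge $q'$ that equals $1$ at favorable tastes and $E[q(\theta_j)\mid\theta_i]$ at the others. Put
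\[
e=E\big[(1-q(\theta_j))\,\one\{\theta_i\text{ is favorable}\}\big]\ \ge\ \eps\,\ell(q)/\Delta .
\]
Then $\ell(q')=\ell(q)-\Delta e$ and $v_i(q')\ge v_i(q)+de$. So (i) holds with $\gamma=\eps\min\{1,d/\Delta\}$. A pledge with zero loss delivers the report $P_h$-almost surely, and the rest of the proof of Theorem~\ref{thm:main} is unchanged.
\end{proof}

\end{document}
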